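\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{\bf\Large The Maximum Fiedler Value of Large Planar Graphs\\ and of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Barri\`ere, Huemer, Mitsche and Orden [On the Fiedler value of large planar graphs, Linear Algebra Appl. 439 (2013) 2070--2084] placed the largest Fiedler value of a planar graph on $n$ vertices between $2+\Theta(n^{-2})$ and $2+O(n^{-1})$. We close this gap: for all large $n$, the double wheel is the only extremal graph. We also find the extremal outerplanar and $K_h$-minor-free graphs of large order, and prove that on any fixed surface of Euler genus $\gamma$ the maximum is $2+4\pi^2(\lfloor\gamma/2\rfloor+1)^2n^{-2}+O(n^{-3})$.
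\end{abstract}

The \emph{Fiedler value}, or algebraic connectivity, $a(G)$ of a graph $G$ is the second smallest eigenvalue of its Laplacian matrix. Fiedler \cite{F73} introduced it in 1973 and showed that it is at most the vertex connectivity when $G$ is not complete. Its behaviour on planar graphs is important for spectral partitioning. Spielman and Teng \cite{ST07} proved that $a(G)\leq 8\Delta/n$ for planar graphs of order $n$ and maximum degree $\Delta$. Bounds of this kind were later found for graphs of bounded genus by Kelner \cite{K06}, and for graphs with an excluded minor by Biswal, Lee and Rao \cite{BLR10}. If the degrees are unrestricted, the Fiedler value need not tend to zero. Molitierno \cite{M06} showed that it is at most $4$ for every planar graph.

Barri\`ere, Huemer, Mitsche and Orden \cite{BHMO13} studied the maximum for each order $n$. Their lower bound comes from the \emph{double wheel} $\overline{K_2}\vee C_{n-2}$, in which two non-adjacent vertices are joined to every vertex of a cycle.

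\begin{thm}[Barri\`ere, Huemer, Mitsche, Orden \cite{BHMO13}]
The maximum Fiedler value of a planar graph on $n$ vertices is at least $2+\Theta(n^{-2})$ and at most $2+O(n^{-1})$.
\end{thm}

The same paper gives estimates for outerplanar graphs, for $K_h$-minor-free graphs, and for graphs of fixed genus, where the upper bound is $2+O(n^{-1/2})$. To our knowledge, the following problem left by their work has remained open.

\begin{prob}\label{Prob}
Close the gap between these bounds. In particular, is the double wheel extremal among planar graphs of large order?
\end{prob}

Much more is known about the largest adjacency eigenvalue. Tait and Tobin \cite{TT17} found the extremal planar and outerplanar graphs of large order. The remaining orders were settled by Lin and Ning \cite{LN21} for outerplanar graphs, and by Liu, Ning and Wang \cite{LNW26} for planar graphs. For excluded minors and for surfaces, see Tait \cite{T19} and Zhai, Fang and Lin \cite{ZFL24,ZFL26}.

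In this article we carry the method of Lin and Ning over to the Laplacian and solve Problem \ref{Prob}.

\begin{thm}\label{Thm-Planar}
Let $n$ be sufficiently large and let $G$ be a graph on $n$ vertices.

(i) If $G$ is planar, then $a(G)\leq 4-2\cos\frac{2\pi}{n-2}$, with equality only for $\overline{K_2}\vee C_{n-2}$.

(ii) If $G$ is outerplanar, then $a(G)\leq 3-2\cos\frac{\pi}{n-1}$, with equality only for $K_1\vee P_{n-1}$.
\end{thm}

For every closed surface, we obtain the second-order term with its exact constant.

\begin{thm}\label{Thm-Surface}
Let $\Sigma$ be a fixed closed surface, orientable or not, of Euler genus $\gamma$. The maximum Fiedler value of a graph on $n$ vertices embeddable in $\Sigma$ is
$$2+\frac{4\pi^2\left(\lfloor\gamma/2\rfloor+1\right)^2}{n^2}+O(n^{-3}).$$
\end{thm}

For general minor-closed classes there is a dichotomy.

\begin{thm}\label{Thm-Minor}
(i) Let $\mathcal G$ be a minor-closed class that contains all stars but not all graphs. Let $s$ be the largest integer such that $K_{s,m}\in\mathcal G$ for all $m$. If $\overline{K_s}\vee P_m\in\mathcal G$ for all $m$, then the maximum Fiedler value of an $n$-vertex graph in $\mathcal G$ is $s+\Theta(n^{-2})$. Otherwise it equals $s$ for all large $n$.

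(ii) Let $h\geq3$ and let $n$ be sufficiently large. Every $K_h$-minor-free graph $G$ on $n$ vertices has $a(G)\leq h-2$. Equality holds if and only if $G$ is the join of a graph on $h-2$ vertices with an independent set.
\end{thm}

All three theorems rest on one structural result.

\begin{thm}\label{Thm-Main}
For all positive integers $s$ and $t$ there are $c>0$ and $n_0$ with the following property. If $G$ is a $K_{s+1,t}$-minor-free graph on $n\geq n_0$ vertices and $a(G)\geq s-c$, then $G=G_0\vee H$ for some graph $G_0$ on $s$ vertices. Moreover, $H$ is $K_{1,t}$-minor-free and $a(G)=s+a(H)$.
\end{thm}

We first fix some notation. Graphs are finite and simple, and $\vee$ denotes the join. For a vertex $w$ and a vertex set $X$, let $N_X(w)$ be the set of neighbors of $w$ in $X$, and let $d_X(w)=|N_X(w)|$. For a set $R$, let $N_X(R)=\bigcup_{w\in R}N_X(w)$. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$.

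For $f:V(G)\to\mathbb R$, put $\|f\|^2=\sum_wf_w^2$ and $\En_G(f)=\sum_{xy\in E(G)}(f_x-f_y)^2$. If $G$ has $n$ vertices, then $a(G)$ is the largest number such that
\begin{equation}\label{eq:var}
\En_G(f)\geq a(G)\Big(\|f\|^2-\frac1n\Big(\sum_wf_w\Big)^2\Big)\qquad\text{for all }f.
\end{equation}
In particular, adding an edge does not decrease $a(G)$. Recall that $a(G)>0$ exactly when $G$ is connected, and that $a(P_m)=2-2\cos\frac\pi m$ and $a(C_m)=2-2\cos\frac{2\pi}m$.

We use three known results. Part (ii) of the first is the form of Thomason's theorem recorded in \cite[Section 2]{T19}.

\begin{lem}[Mader \cite{M67}, Thomason \cite{T07}]\label{Lem:Sparse}
For all $s,t\geq1$ there is $C\geq1$ such that every $K_{s+1,t}$-minor-free graph $G$ satisfies

(i) $e(G)\leq C|V(G)|$;

(ii) $e(P,Q)\leq s|P|+C|Q|$ for all disjoint $P,Q\subseteq V(G)$.
\end{lem}

\begin{lem}[Alon, Seymour, Thomas \cite{AST90}]\label{Lem:Sep}
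The vertex set of a $K_h$-minor-free graph on $n$ vertices has a partition $S\cup X\cup Y$ with $|S|\leq h^{3/2}\sqrt n$, $|X|,|Y|\leq 2n/3$ and $e(X,Y)=0$.
\end{lem}

\begin{lem}[see \cite{M98}]\label{Lem:Join}
Let $G_0$ and $H$ have $s\geq1$ and $N\geq2$ vertices. The Laplacian eigenvalues of $G_0\vee H$ are $0$, $s+N$, the $N-1$ largest ones of $H$ increased by $s$, and the $s-1$ largest ones of $G_0$ increased by $N$. Hence $a(G_0\vee H)=s+a(H)$ whenever $s+a(H)\leq N$.
\end{lem}

We begin with the structural result.

\vspace{0.4cm}
\noindent
{\bf Proof of Theorem \ref{Thm-Main}.}
Take $C$ from Lemma \ref{Lem:Sparse}, and set
$$\eta=\frac1{16s^2},\qquad \kappa=\frac1{32Ct},\qquad \varepsilon=c+n^{-1/2}.$$
We choose $c\leq4C\kappa^2$ sufficiently small and $n_0$ sufficiently large in terms of $s$ and $t$. Implied constants depend only on $s$ and $t$.

Since $G$ has no $K_{s+t+1}$ minor, Lemma \ref{Lem:Sep} gives a partition $S\cup X\cup Y$ with $|S|=O(\sqrt n)$, $|X|,|Y|\geq n/4$ and $e(X,Y)=0$. Our first claim counts the vertices with an atypical number of neighbors in $S$.

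\begin{claim}\label{Claim:Degree}
All but $O(\varepsilon n)$ vertices $w\notin S$ satisfy $d_S(w)=s$.
\end{claim}
\begin{proof}
Lemma \ref{Lem:Sparse}~(ii), with $P=\{w\notin S:d_S(w)>s\}$ and $Q=S$, gives
\begin{equation}\label{eq:excess}
\sum_{w\in P}(d_S(w)-s)\leq C|S|.
\end{equation}
Let $f$ equal $|Y|/n$ on $X$, $-|X|/n$ on $Y$, and $0$ on $S$. Then $\sum_wf_w=0$, and $\frac14\leq|f_w|\leq1$ outside $S$. By (\ref{eq:var}),
$$\sum_{w\notin S}d_S(w)f_w^2=\En_G(f)\geq(s-c)\|f\|^2.$$
Thus $\sum_{w\notin S}(s-d_S(w))f_w^2\leq cn$. Together with (\ref{eq:excess}), this shows that at most $16(cn+C|S|)$ vertices outside $S$ have $d_S(w)<s$. Also $|P|\leq C|S|$ by (\ref{eq:excess}).
\end{proof}

After discarding a few more vertices, the neighborhood in $S$ becomes constant along edges.

\begin{claim}\label{Claim:Types}
There is a partition $V(G)=S\cup Z\cup U$ such that

(i) $d_S(w)=s$ for all $w\in U$, and $N_S(w)=N_S(w')$ whenever $w,w'\in U$ are adjacent;

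(ii) $|S\cup Z|$, $e(G[S\cup Z])$ and $e(U,Z)$ are all $O(\varepsilon n)$.
\end{claim}
\begin{proof}
Let $Z_0$ be the set of exceptional vertices in Claim \ref{Claim:Degree}. Among the edges of $G-(S\cup Z_0)$ whose ends have different neighborhoods in $S$, choose a maximal matching $M$. Contracting $M$ produces $|M|$ vertices, each with at least $s+1$ neighbors in $S$. The resulting graph is $K_{s+1,t}$-minor-free, so $(s+1)|M|\leq s|M|+C|S|$ by Lemma \ref{Lem:Sparse}~(ii). Hence $|M|\leq C|S|$.

Let $Z=Z_0\cup V(M)$, and let $U$ consist of the remaining vertices outside $S$. Then (i) holds by the maximality of $M$, and $|S\cup Z|=O(\varepsilon n)$. Lemma \ref{Lem:Sparse}~(i) bounds $e(G[S\cup Z])$. Finally,
$$s|U|+e(U,Z)=e(U,S\cup Z)\leq s|U|+C|S\cup Z|,$$
which bounds $e(U,Z)$.
\end{proof}

We can now find the vertices that will form $G_0$.

\begin{claim}\label{Claim:Hubs}
There is a set $T$ of $s$ vertices such that at most $\frac n{8s}$ vertices outside $T$ have a non-neighbor in $T$.
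\end{claim}
\begin{proof}
For $R\subseteq S$, let $p=p(R)=|N_U(R)|/|U|$. Define
$$f_w=\begin{cases}1-p,& w\in R\cup N_U(R),\\ -p,& w\in U\setminus N_U(R),\\ 0,&\text{otherwise.}\end{cases}$$
By Claim \ref{Claim:Types}~(i), edges inside $U$ contribute nothing to $\En_G(f)$. The $s$ edges from a vertex $w\in U$ to $S$ contribute at most $sf_w^2$, and at most $(s-1)f_w^2$ if $w\in N_U(R)$. There are $O(\varepsilon n)$ other edges, each contributing at most $1$. Therefore
$$\En_G(f)\leq s\sum_{w\in U}f_w^2-p(1-p)^2|U|+O(\varepsilon n).$$
On the other hand, $\sum_wf_w=(1-p)|R|=O(\sqrt n)$, so (\ref{eq:var}) gives
$$\En_G(f)\geq s\sum_{w\in U}f_w^2-cn-O(1).$$
Since $|U|\geq n/2$, we obtain $p(1-p)^2=O(\varepsilon)$. By the choice of $c$ and $n_0$, this is less than $\eta^3$. Thus
\begin{equation}\label{eq:gap}
p(R)\notin[\eta,1-\eta]\qquad\text{for every }R\subseteq S.
\end{equation}

Call $x\in S$ \emph{light} if $p(\{x\})<\eta$. Starting from the empty set, add the light vertices to $R$ one at a time. Each step raises $p(R)$ by less than $\eta$, and $2\eta<1-\eta$. By (\ref{eq:gap}), $p(R)$ therefore stays below $\eta$. So some $w\in U$ has no light neighbor.

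Put $T=N_S(w)$. By (\ref{eq:gap}) again, each vertex of $T$ has fewer than $\eta n$ non-neighbors in $U$. The number of vertices outside $T$ with a non-neighbor in $T$ is then at most $s\eta n+|S\cup Z|\leq2s\eta n=\frac n{8s}$.
\end{proof}

From now on, let $H=G-T$. Let $A$ be the set of common neighbors of $T$, and let $B=V(H)\setminus A$, so that $|B|\leq\frac n{8s}$. The excluded minor limits how a connected set can attach to $A$.

\begin{claim}\label{Claim:Layers}
For every $b\in V(H)$ and every $i\geq1$, fewer than $t$ vertices of $A$ are at distance exactly $i$ from $b$ in $H$.
\end{claim}
\begin{proof}
Contract the ball of radius $i-1$ around $b$ in $H$ to a single vertex. This vertex and the $s$ vertices of $T$ are adjacent to every vertex of $A$ at distance $i$ from $b$. If there were $t$ such vertices, $G$ would have a $K_{s+1,t}$ minor.
\end{proof}

The next step is the heart of the proof. It shows that even a single vertex of $B$ would push $a(G)$ below $s-c$.

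\begin{claim}\label{Claim:Empty}
$B=\emptyset$.
\end{claim}
\begin{proof}
Suppose that $b\in B$. Put $f_w=(1-\kappa)^{\mathrm{dist}_H(b,w)}$ on the component of $H$ containing $b$, and $f_w=0$ on all other vertices of $G$. Let $\beta=\sum_{w\in B}f_w^2$, so that $\beta\geq1$. By Claim \ref{Claim:Layers},
$$\sum_{w\in A}f_w^2\leq\sum_{w\in A}f_w\leq\frac t\kappa.$$
Together with the Cauchy--Schwarz inequality on $B$, this gives
\begin{equation}\label{eq:norms}
\|f\|^2\leq\beta+\frac t\kappa,\qquad
\frac sn\Big(\sum_wf_w\Big)^2\leq\frac{2s}n\Big(\frac{t^2}{\kappa^2}+|B|\beta\Big)\leq\frac\beta4+O\Big(\frac1n\Big).
\end{equation}

Every edge $xy$ of $H$ satisfies $|f_x-f_y|\leq2\kappa\min\{f_x,f_y\}$. Applying Lemma \ref{Lem:Sparse}~(i) to the level sets of $f$, we get
$$\En_H(f)\leq4\kappa^2\int_0^\infty e\big(H[\{w:f_w^2>r\}]\big)\,dr\leq4C\kappa^2\|f\|^2.$$
Each vertex of $A$ has $s$ neighbors in $T$, and each vertex of $B$ has at most $s-1$. Hence
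$$\En_G(f)\leq(s+4C\kappa^2)\|f\|^2-\beta.$$
Comparing this with (\ref{eq:var}) and using $c\leq 4C\kappa^2$, we obtain
$$\beta\leq8C\kappa^2\|f\|^2+\frac sn\Big(\sum_wf_w\Big)^2.$$
Now $8C\kappa^2=\kappa/(4t)\leq\frac18$. So (\ref{eq:norms}) yields
$$\beta\leq\frac\beta8+\frac14+\frac\beta4+O\Big(\frac1n\Big),$$
which is impossible for $\beta\geq1$ and large $n$.
\end{proof}

Thus $G=G[T]\vee H$. A $K_{1,t}$ minor of $H$ would extend to a $K_{s+1,t}$ minor of $G$, so $H$ has none. In particular $\Delta(H)<t$, and hence $a(H)\leq2t$. Lemma \ref{Lem:Join} now gives $a(G)=s+a(H)$. $\hfill\blacksquare$

\vspace{0.4cm}
\noindent
{\bf The case of planar and outerplanar graphs.}
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{Thm-Planar}.}
By Lemma \ref{Lem:Join}, the two graphs in the statement attain the stated values, which exceed $2$ and $1$ respectively. Let $G$ be extremal. It has no $K_{3,3}$ minor in (i), and no $K_{2,3}$ minor in (ii). Apply Theorem \ref{Thm-Main} with $t=3$, and with $s=2$ or $s=1$ respectively. We get $G=G_0\vee H$ with $\Delta(H)\leq2$ and $a(H)=a(G)-s>0$. So $H$ is a path or a cycle.

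In (i), $H$ is a cycle because $a(P_{n-2})<a(C_{n-2})$. Then $G_0$ has no edge, since $e(G)\leq3n-6$. In (ii), $H$ is a path because a wheel is not outerplanar. $\hfill\blacksquare$

\vspace{0.4cm}
\noindent
{\bf The case of minor-closed classes.}
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{Thm-Minor}.}
(i) Choose $t\geq2$ with $K_{s+1,t}\notin\mathcal G$, and put $N=n-s$. By Lemma \ref{Lem:Join}, for large $n$ we have $a(K_{s,N})=s$ and $a(\overline{K_s}\vee P_N)=s+\Theta(n^{-2})$. This gives the lower bounds.

Suppose that $G\in\mathcal G$ has $n$ vertices and $a(G)>s$. By Theorem \ref{Thm-Main}, $G=G_0\vee H$, where $H$ is connected and $K_{1,t}$-minor-free. Let $f_w$ be the distance in $H$ from a fixed vertex to $w$. As in Claim \ref{Claim:Layers}, $f$ takes each value fewer than $t$ times. So $H$ contains a path on at least $N/t$ vertices. For large $n$, this is impossible if some $\overline{K_s}\vee P_m$ lies outside $\mathcal G$.

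In any case, $f$ differs from its mean by more than $N/(8t)$ at $N/2$ or more vertices, while $\En_H(f)\leq e(H)\leq tN/2$. By (\ref{eq:var}), $a(H)\leq64t^3/N^2$. Hence $a(G)=s+O(n^{-2})$.

(ii) The graph $K_{h-1,h-1}$ has a $K_h$ minor, so Theorem \ref{Thm-Main} applies with $s=h-2$ and $t=h-1$. If $a(G)\geq h-2$, then $G=G_0\vee H$ with $|V(G_0)|=h-2$. Suppose that $H$ has an edge $xy$. Contract a matching from $V(G_0)$ into $V(H)\setminus\{x,y\}$ that covers $V(G_0)$. The contracted vertices, together with $x$ and $y$, form a $K_h$, a contradiction. So $H$ has no edges. Conversely, every such join has Fiedler value $h-2$ by Lemma \ref{Lem:Join}. $\hfill\blacksquare$

\vspace{0.4cm}
\noindent
{\bf The case of surfaces.}
\vspace{0.2cm}

We use the following standard consequences of Euler's formula; see \cite{MT01}. A graph on $p\geq3$ vertices embedded in $\Sigma$ has at most $3p-6+3\gamma$ edges, and at most $2p-4+2\gamma$ if it is bipartite. In particular, it has no $K_{3,2\gamma+3}$ minor. If it is connected and has $q$ edges, then it has at least $2-\gamma-p+q$ faces. This last bound does not require the faces to be discs.

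\vspace{0.2cm}
\noindent
{\bf Proof of Theorem \ref{Thm-Surface}.}
Put $N=n-2$ and $j=\lfloor\gamma/2\rfloor+1$, and let $n$ be large. We start with a construction.

\begin{claim}\label{Claim:Lower}
There is a graph $H$ on $N$ vertices such that $\overline{K_2}\vee H$ embeds in $\Sigma$ and
$$a(H)\geq2-2\cos\frac{\pi}{\lceil N/(2j)\rceil+4}.$$
\end{claim}
\begin{proof}
Divide a cycle $\Gamma$ of length $N$ into consecutive paths $L_1,\ldots,L_{2j}$, each with $\lfloor N/(2j)\rfloor$ or $\lceil N/(2j)\rceil$ vertices. Let $L_i$ run from $p_i$ to $q_i$, so that $q_ip_{i+1}$ is an edge of $\Gamma$; indices are taken modulo $2j$. Obtain $H$ from $\Gamma$ by adding the chords $p_1p_i$ for odd $i\geq3$, and $p_2p_i$ for even $i\geq4$. Let $u$ and $v$ be the vertices of $\overline{K_2}$.

To embed the join, we glue the following discs to $\overline{K_2}\vee\Gamma$. For each edge $xy$ of $\Gamma$, take a triangle $uxy$. For each edge $xy$ of a path $L_i$, take a triangle $vxy$. Finally, take two polygons with closed boundary walks
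$$D_1:\ v\,q_1p_2\,v\,q_3p_4\cdots v\,q_{2j-1}p_{2j},\qquad D_2:\ v\,q_2p_3\,v\,q_4p_5\cdots v\,q_{2j}p_1.$$
Every edge lies on two sides of discs, and the corners at each vertex form a single cycle. At $v$, this cycle runs through $L_{2j},L_{2j-1},\ldots,L_1$, traversing each $L_i$ from $p_i$ to $q_i$. So we obtain a closed surface, of Euler characteristic
$$(N+2)-3N+(2N-2j+2)=4-2j.$$
Its Euler genus is $2j-2$. It is orientable: let the discs at $v$ traverse the edges of $\Gamma$ forwards, and those at $u$ backwards. The chords at $p_2$ can be drawn in $D_1$, and those at $p_1$ in $D_2$.

This settles the orientable case. If $\gamma$ is odd, add a crosscap inside a face. If $\Sigma$ is non-orientable and $\gamma$ is even, then $j\geq2$, and we replace the segment $v\,q_1p_2$ of $D_1$ by $v\,p_2q_1$. In the cycle of corners at $v$, this only reverses the stretch formed by $L_2$ and $L_1$. So we again have a closed surface of Euler genus $2j-2$, and the chords can be drawn as before. It is non-orientable, because the triangles at $u$ form a disc bounded by $\Gamma$ while $D_1$ traverses edges of $\Gamma$ in both directions.

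It remains to estimate $a(H)$. Let $f:V(H)\to\mathbb R$ have sum zero, and put $g=f-\frac12(f_{p_1}+f_{p_2})$. Then $\|g\|\geq\|f\|$, $\En_H(g)=\En_H(f)$ and $g_{p_1}=-g_{p_2}$. Subdivide each chord once, and give the new vertex the average of the values of $g$ at the two ends.

For each $i$, extend the arc of $\Gamma$ from $p_i$ to $p_{i+1}$ along the subdivided chords at its ends, where necessary, to a path between $p_1$ and $p_2$. Along this path we read values $g_0,\ldots,g_m$, with $m\leq\lceil N/(2j)\rceil+4$ and $g_m=-g_0$. Setting $g_{r+m}=-g_r$ defines a function of sum zero on $C_{2m}$. So (\ref{eq:var}) gives
$$\sum_{r=0}^{m-1}(g_{r+1}-g_r)^2\geq\Big(2-2\cos\frac\pi m\Big)\Big(\frac{g_0^2+g_m^2}2+\sum_{r=1}^{m-1}g_r^2\Big).$$
Now sum over the $2j$ paths. A chord $xy$ is used twice, and contributes $\frac12(g_x-g_y)^2$ each time. Hence the left sides add up to $\En_H(g)$. On the right, every vertex of $H$ receives total weight at least $1$. The claim follows.
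\end{proof}

By Claim \ref{Claim:Lower} and Lemma \ref{Lem:Join}, the maximum exceeds $2$ and is at least $2+4\pi^2j^2n^{-2}-O(n^{-3})$.

For the upper bound, let $G$ be extremal. By Theorem \ref{Thm-Main} with $s=2$ and $t=2\gamma+3$, there are vertices $u,v$ adjacent to every vertex of $H=G-\{u,v\}$, and $a(G)=2+a(H)$. Embed $G$ in $\Sigma$, and delete the edge $uv$ if it is present.

Label the vertices of $H$ as $w_1,\ldots,w_N$ in their cyclic order around $u$. For each $i$ modulo $N$, draw an edge $w_iw_{i+1}$ alongside the path $w_iuw_{i+1}$, erasing any earlier copy of this edge, so that $uw_iw_{i+1}$ bounds a face. This does not decrease $a(H)$. We may therefore assume that $H$ contains the Hamilton cycle $\Gamma=w_1\cdots w_Nw_1$. Since $e(H)+2N\leq3N+3\gamma$, this cycle has at most $3\gamma$ chords. The next claim controls their positions.

\begin{claim}\label{Claim:Classes}
The edges of $\Gamma$ can be partitioned into at least $N-\gamma$ non-empty classes so that every chord joins ends of two edges in the same class.
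\end{claim}
\begin{proof}
Delete the chords. The remaining graph is connected and has $N+2$ vertices and $3N$ edges, so it has at least $2N-\gamma$ faces. Of these, $N$ are the triangles at $u$. Call the others \emph{outer}. Each edge of $\Gamma$ has exactly one side on an outer face, and we classify the edges by this face.

The edges at $w_i$ lead, in cyclic order, to $w_{i-1},u,w_{i+1},v$. Hence each corner of an outer face at $w_i$ contains an edge of $\Gamma$. Every face has a corner at some $w_i$, so there are at least $N-\gamma$ non-empty classes. A chord lies in an outer face and joins two of its corners, which gives the last assertion.
\end{proof}

\begin{claim}\label{Claim:Upper}
$a(H)\leq\left(\frac{2\pi j}N\right)^2\left(1+\frac{6\gamma j}N\right)$.
\end{claim}
\begin{proof}
Consider the functions
$$F(x)=\sum_{r=1}^j\Big(\alpha_r\cos\frac{2\pi rx}N+\beta_r\sin\frac{2\pi rx}N\Big).$$
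They form a space of dimension $2j\geq\gamma+1$. Assign the value $F(i+\frac12)$ to the edge $w_iw_{i+1}$, and require it to be constant on each class of Claim \ref{Claim:Classes}. This imposes at most $\gamma$ linear conditions, so there is a non-zero solution $F$.

Put $f_{w_i}=F(i)$. As $N>2j$, orthogonality gives
$$\sum_wf_w=0,\qquad\|f\|^2=\frac N2\sum_{r=1}^j(\alpha_r^2+\beta_r^2),\qquad\En_\Gamma(f)\leq\Big(\frac{2\pi j}N\Big)^2\|f\|^2.$$
By the Cauchy--Schwarz inequality,
$$\max|F'|^2\leq\Big(\frac{2\pi j}N\Big)^2\,j\sum_{r=1}^j(\alpha_r^2+\beta_r^2)=\Big(\frac{2\pi j}N\Big)^2\frac{2j}N\|f\|^2.$$
If $xy$ is a chord, then $f_x$ and $f_y$ are both within $\frac12\max|F'|$ of the value assigned to one class. So $|f_x-f_y|\leq\max|F'|$. Adding the contributions of the at most $3\gamma$ chords and applying (\ref{eq:var}) to $H$, we obtain the claim.
\end{proof}

Therefore $a(G)\leq2+4\pi^2j^2n^{-2}+O(n^{-3})$, which matches the lower bound. $\hfill\blacksquare$

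\section*{Concluding remarks}

Let us explain how the argument relates to earlier work. The test vector in Claim \ref{Claim:Degree}, which vanishes on a separator, is the device of Barri\`ere, Huemer, Mitsche and Orden \cite{BHMO13}. It leaves an error term that depends on the size of the separator.

To remove this error we follow Lin and Ning \cite{LN21}. They split the graph into a would-be dominating vertex, its neighborhood $A$ and a remainder $B$. They then use an excluded minor to bound the number of neighbors in $A$ of a connected set, and estimate the contribution of $B$ in proportion to $|B|$ instead of $n$. Claims \ref{Claim:Layers} and \ref{Claim:Empty} adapt these steps. Since no Perron vector is available here, we apply the minor argument to all balls around a vertex of $B$ and use an exponentially decaying test vector. That choice is suggested by the fact that an arbitrarily weak potential well on the line has a bound state \cite{S76}.

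Ordering the vertices along a Hamilton cycle, as in the proof of Theorem \ref{Thm-Surface}, is also an idea used in \cite{LN21}. The graph in Claim \ref{Claim:Lower} is a discrete version of the pumpkin graphs that maximize the spectral gap of metric graphs with a given number of edges \cite{KKMM16}. The dimension count in Claim \ref{Claim:Upper} is modelled on eigenvalue interlacing under the gluing of vertices \cite{BKKM19}.

Two questions are not answered here. For $\gamma\geq1$, Theorem \ref{Thm-Surface} determines the maximum up to $O(n^{-3})$ but does not identify the extremal graphs. Also, our results concern large $n$, and we have not computed the thresholds. Some restriction is necessary: the icosahedron has Fiedler value $5-\sqrt5\approx2.76$, whereas the double wheel on $12$ vertices has about $2.38$.

\begin{prob}
Find the least $n_0$ such that $\overline{K_2}\vee C_{n-2}$ has the maximum Fiedler value among planar graphs on $n$ vertices for every $n\geq n_0$.
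\end{prob}

\end{document}
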